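\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\sn}[1]{{}^+\!#1}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

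\title[Local cohomology of seminormal toric face rings]{Local cohomology and the Eisenbud--Goto bound for seminormal toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Nguyen's vanishing theorem for the local cohomology of seminormal toric face rings. In the standard graded case the new vanishing is the Eisenbud--Goto inequality. It holds over any field for all seminormal toric face rings that are connected in codimension one, hence for all seminormal affine monoid rings. We also settle Nguyen's question on the converse of his theorem by determining the fans for which it is true. Finally, we show that the regularity of an $F$-pure standard graded domain over an algebraically closed field is less than its multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Toric face rings interpolate between the two basic families of combinatorial commutative algebra, Stanley--Reisner rings and affine monoid rings. This paper studies the degrees in which their local cohomology can be non-zero. We fix a field $k$, a rational pointed fan $\Sigma$ in $\R^d$, and a monoidal complex $\Mc=(M_C)_{C\in\Sigma}$. Its toric face ring $R=k[\Mc]$ is $\Z^d$-graded, with graded maximal ideal $\mm$.

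W.~Bruns, P.~Li and T.~R\"omer \cite{BLR} proved that a positive affine monoid $M$ is seminormal if and only if the local cohomology of $k[M]$ lives in degrees from $-\overline M$. D.~H.~Nguyen \cite[Theorem 4.3]{Ng} extended one implication: if $\Mc$ is seminormal, then
\begin{equation}\label{V}
H^i_\mm(R)_a\ne0\ \Longrightarrow\ -a\in\overline{M_C}\ \text{ for some $C\in\Sigma$ with $\dim C\le i$}.
\end{equation}
He asked \cite[Question 4.11]{Ng} whether seminormality is characterized by the weaker condition
\begin{equation}\label{W}
H^i_\mm(R)_a\ne0\ \Longrightarrow\ -a\in\overline{M_C}\ \text{ for some $C\in\Sigma$}.
\end{equation}
K.~Yanagawa \cite{Ya} later characterized seminormality by the shape of the dualizing complex, without using the $\Z^d$-grading. He also compared the local cohomology of $R$ with that of its seminormalization.

For standard graded $R$, condition \eqref{V} gives $\reg R\le\dim R$. D.~Eisenbud and S.~Goto \cite{EG} conjectured a bound of another kind, $\reg R\le e-c$, for domains of multiplicity $e$ and codimension $c$. This is false in general \cite{MP} and open for monoid rings; see \cite{CH} for a recent account. It is known for Cohen--Macaulay domains \cite{EG} and for toric ideals of codimension two \cite{PS}. N.~Terai \cite{Te} proved it for Stanley--Reisner rings that are connected in codimension one. M.~J.~Nitsche \cite{Ni} proved it for seminormal monoids whose cone is \emph{simplicial}. J.~Hofscheier, L.~Katth\"an and B.~Nill \cite{HKN} proved the consequence of the conjecture that concerns interior lattice points of spanning polytopes.

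Our main result adds such a bound to \eqref{V}, with no assumption on the shape of the cones or on the grading. Fix a finite set $A$ of non-zero elements of $\bigcup M_C$ such that $A\cap C$ generates $M_C$ for every $C$. Put $P_C=\conv(\{0\}\cup(A\cap C))$, let $e_C$ be its normalized volume with respect to $\Z M_C$, and put
\[
\delta_C=e_C-|A\cap C|+\dim C,\qquad \|b\|=\min\{\lambda\ge0:b\in\lambda P_C\}\quad(b\in C).
\]
The number $\|b\|$ does not depend on the cone containing $b$. Let $C_1,\dots,C_m$ be the maximal cones, and put $e=\sum_l e_{C_l}$ and $c=|A|-\dim R$. We call $\Sigma$ \emph{connected in codimension one} if the $C_l$ have the same dimension and can be ordered so that each $C_l$, $l>1$, shares a facet with an earlier one. If in this case $R$ is standard graded and $A$ consists of the elements of degree one, then $e$ is the multiplicity, $c$ is the codimension, and $\|b\|=\deg b$.

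\begin{thm}\label{main}
Let $\Mc$ be seminormal and suppose that $H^i_\mm(R)_a\neq0$. Then, in addition to \eqref{V}, we have
\begin{enumerate}
\item $\|-a\|\ge i-(\max_l\delta_{C_l}+m-1)$;
\item $\|-a\|\ge i-(e-c)$ if $\Sigma$ is connected in codimension one.
\end{enumerate}
In particular, $\reg R\le e-c$ for every standard graded seminormal toric face ring that is connected in codimension one.
\end{thm}

This contains the Eisenbud--Goto bounds of Terai and Nitsche, and (ii) is sharp for all values of $e>c\ge1$. After the preliminaries of Section~\ref{prelim}, we compare in Section~\ref{volumes} the volumes of the faces of a homogeneous monoid. Theorem~\ref{main} is deduced in Section~\ref{vanishing}.

Section~\ref{converse} answers Nguyen's question. The answer depends on the fan.

\begin{thm}\label{question}
Condition \eqref{W} implies seminormality for all monoidal complexes supported on $\Sigma$ if and only if every line segment contained in $\bigcup_{C\in\Sigma}C$ lies in a single cone of $\Sigma$.
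\end{thm}

The corresponding classification for \eqref{V} is given there as well. Section~\ref{frobenius} leaves the toric setting and proves a slightly weaker bound for all $F$-pure rings.

\begin{thm}\label{fpure}
Let $R$ be an $F$-pure standard graded algebra over an algebraically closed field of characteristic $p>0$. Let $g$ be the sum of the multiplicities of its irreducible components. Then $\reg R\le g-1$.
\end{thm}

For arbitrary domains, the regularity is not bounded by any polynomial in the multiplicity \cite{MP}.

Two problems are left open. For a monoid that is not seminormal we obtain the Eisenbud--Goto inequality only in the degrees from $-\overline M$ (Corollary~\ref{allmonoids}), so the toric conjecture is not settled in full. We also do not know whether $e-1$ can be replaced by $e-c$ for $F$-pure domains.

\section{Preliminaries}\label{prelim}

We follow \cite{BG,BH,Ng}. A monoidal complex assigns to each $C\in\Sigma$ an affine monoid $M_C\subseteq\Z^d$ with $\R_+M_C=C$, such that $M_D=M_C\cap D$ for the faces $D$ of $C$. The ring $R$ has a basis of monomials $X^x$, $x\in\bigcup M_C$. The product $X^xX^y$ is $X^{x+y}$ if $x,y$ lie in a common cone, and zero otherwise. We write $\overline{M_C}=\Z M_C\cap C$.

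The seminormalizations $\sn{M_C}$ form a monoidal complex $\sn{\Mc}$ with $M_C\subseteq\sn{M_C}\subseteq\overline{M_C}$. The ring $\sn R=k[\sn{\Mc}]$ is finite over $R$, and $R$ is seminormal if and only if $\Mc=\sn{\Mc}$ \cite[Section 3]{Ng}.

Let $U\subseteq\Sigma$ be closed under passing to larger cones. Let $\Cc(U)$ be the cochain complex of $k$-vector spaces whose $i$-th term has the $i$-dimensional cones of $U$ as a basis, with differential given by an incidence function. For $b\in\Z^d$ put
\[
U_b=\{C\in\Sigma: b\in\overline{M_C}\}.
\]

\begin{thm}[{\cite[Theorem 4.5]{Ng}}]\label{formula}
The space $H^i(\Cc(U_b))$ is a direct summand of $H^i_\mm(R)_{-b}$, and it is the whole space if $\Mc$ is seminormal. In particular $H^i_\mm(\sn R)_{-b}\cong H^i(\Cc(U_b))$.
\end{thm}

For an $R$-module $W$, let $W_C$ be its localization at the monomials of $M_C$. By \cite[Theorem 4.2]{IR}, $H^i_\mm(W)$ is the cohomology of a \v Cech complex with terms $\bigoplus_{\dim C=i}W_C$, whose maps are the signed localization maps.

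We call $(\Mc,A)$ \emph{homogeneous} if an integral linear form $\deg$ takes the value $1$ on $A$. Every standard graded toric face ring with homogeneous monomials arises in this way, after replacing each $x$ by $(x,\deg x)$. In this case $\sn R$ is a finite graded module over $k[X_a:a\in A]$, and
\[
\reg\sn R=\max\{i-\deg b: H^i(\Cc(U_b))\ne0\}.
\]

\section{Volumes of the faces of a homogeneous monoid}\label{volumes}

In this section $A\subset\Z^d$ is a finite set of points of degree one, and $P=\R_+A$.

Let $Q$ be a cone generated by points of degree one of a lattice $\Lambda$ that spans $\R Q$. Then
\[
h_{Q,\Lambda}(z)=(1-z)^{\dim Q}\sum_{x\in Q\cap\Lambda}z^{\deg x}
\]
is a polynomial with non-negative coefficients, and its value at $1$ is the normalized volume $\vol Q$ of the degree one section of $Q$. We use two standard ways of computing it.

First, triangulate $Q$ by cones with generators of degree one in $\Lambda$, and choose a generic $\xi\in Q$. For a maximal cone $\sigma$ with generators $v$, write $\xi=\sum\xi_vv$. Let $\Pi_\sigma$ be the set of sums $\sum\lambda_vv$ with $\lambda_v\in[0,1)$ if $\xi_v>0$ and $\lambda_v\in(0,1]$ if $\xi_v<0$. Then (see \cite{KV} or \cite[Section 4.1]{HKN})
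\begin{equation}\label{halfopen}
h_{Q,\Lambda}(z)=\sum_\sigma\ \sum_{x\in\Pi_\sigma\cap\Lambda}z^{\deg x}.
\end{equation}
Second, let $E$ run over the facets of $Q$. Let $\ell_E$ be the primitive inner linear form of $E$, and measure $\vol E$ in $\Lambda\cap\R E$. For $a\in\Lambda$ of degree one and any $x\in\Lambda$, decomposition into pyramids gives
\begin{align}
\vol(Q+\R_+a)-\vol Q&=\sum_E\max\{0,-\ell_E(a)\}\vol E,\label{beyond}\\
\deg(x)\vol Q&=\sum_E\ell_E(x)\vol E.\label{mink}
\end{align}

For a face $F$ of $P$ put $A_F=A\cap F$, $\Lambda_F=\Z A_F$, $d_F=\dim F$ and $h_F=h_{F,\Lambda_F}$. Then $e_F=h_F(1)$. Besides $\delta_F=e_F-|A_F|+d_F$ we use
\[
\kappa_F=|A_F|-e_F=d_F-\delta_F .
\]
Let $\gamma_F$ be the sum of the coefficients of $h_F$ in degrees $\ge2$. Let $\nu_F$ be the number of points of degree one in $(F\cap\Lambda_F)\setminus A$. The linear coefficient of $h_F$ is $|A_F|+\nu_F-d_F$, so
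\begin{equation}\label{delta}
\delta_F=1+\nu_F+\gamma_F.
\end{equation}
Clearly $\nu_F\le\nu_G$ for $F\subseteq G$.

The first lemma refines Stanley's monotonicity theorem \cite{St} for faces.

\begin{lem}\label{product}
Let $F$ be a face, and let $a_1,\dots,a_q\in A$, $q\ge1$, be linearly independent modulo $\R F$. Let $G$ be the smallest face containing $F$ and these points, and put $s=d_G-d_F-q$. Then, coefficientwise,
\[
h_G(z)\ge(1+z+\dots+z^s)\,h_F(z).
\]
\end{lem}

\begin{proof}
Put $Q=F+\sum\R_+a_i$ and $\Lambda=\Lambda_F+\sum\Z a_i$. Then $h_{Q,\Lambda}=h_F$, and $\relint Q\subseteq\relint G$. Take a placing triangulation of $A_G$ in which the points of $A_F$ and the $a_i$ are placed first \cite[Section 4.3]{DRS}. It contains a triangulation of $Q$ as a subcomplex. Choose generic points $\xi_0\in Q$ and $\xi_1\in G$. We apply \eqref{halfopen} to $Q$ with $\xi_0$, and to $G$ with $\xi=\xi_0+\varepsilon\xi_1$ for small $\varepsilon>0$.

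Let $\sigma$ be a maximal cone in $Q$. As $\sigma$ meets $\relint G$, the maximal cones $\sigma+\tau$ containing it project to a complete simplicial fan in the $s$-dimensional space $\R G/\R Q$. In the basis of generators of $\sigma+\tau$, the coordinates of $\xi$ on $\sigma$ have the signs of those of $\xi_0$. Its coordinates on $\tau$ have the signs of those of the image of $\xi_1$ in the quotient. Let $N(\tau)$ be the set of generators of $\tau$ with negative coordinate. Then
\[
(\Pi_\sigma\cap\Lambda)+\sum_{v\in N(\tau)}v\ \subseteq\ \Pi_{\sigma+\tau}\cap\Lambda_G.
\]
Now $\sum_\tau z^{|N(\tau)|}$ is the $h$-polynomial of a simplicial $(s-1)$-sphere. It is the Hilbert series of a standard graded Artinian algebra of top degree $s$ \cite[Chapter 5]{BH}, so it is at least $1+z+\dots+z^s$. No maximal cone in $G$ contains two different cones $\sigma$. Summing over $\sigma$ gives the claim.
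\end{proof}

The case in which $F$ is a facet of $G$ shows that $e_F$, $\gamma_F$ and $\delta_F$ are non-decreasing functions of $F$. If $s\ge1$, the lemma and \eqref{delta} give
\begin{equation}\label{growth}
e_G\ge2e_F,\qquad \gamma_G\ge\gamma_F+se_F-1,\qquad \delta_G\ge\delta_F+se_F-1.
\end{equation}

Next we describe the facets at which $\delta$ does not grow. Let $b_1,\dots,b_n,w$ be a lattice basis with $\deg b_l=1$ and $\deg w=0$, and let $\eta_l\in\N$ be not all zero. The cone generated by the points $b_l$ and $b_l+\eta_lw$ is a \emph{Lawrence prism} with direction $w$ and heights $\eta_l$; cf.\ \cite{BN}. It consists of the points $\sum\lambda_lb_l+\mu w$ with
\[
\lambda_l\ge0,\qquad 0\le\mu\le\sum\eta_l\lambda_l .
\]
It has volume $\sum\eta_l$ and contains $n+\sum\eta_l$ lattice points of degree one, so its $h$-polynomial is linear. The two inequalities for $\mu$ define facets of volume one. The side $\lambda_l=0$ is a facet of volume $\sum_{l'\ne l}\eta_{l'}$ whenever this sum is positive.

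\begin{lem}\label{facet}
Let $F$ be a facet of a face $G$, with $e_F\ge3$, $\delta_G=\delta_F$ and $|A_G\setminus F|\ge2$. Then $\gamma_F=0$, and $A_G\setminus F$ is an arithmetic progression. Its difference $w$ lies in $\Lambda_F$ and is determined up to sign by $F$.
\end{lem}

\begin{proof}
Number the points $a_0,\dots,a_r$ of $A_G\setminus F$ so that the cones $Q_i=F+\R_+a_0+\dots+\R_+a_i$ increase strictly. This is possible by repeatedly removing a vertex outside $F$. We measure volumes in $\Lambda_G$. Then $\vol Q_0=[\Lambda_G:\Lambda_F\oplus\Z a_0]\,e_F$, while $\delta_G=\delta_F$ means $\vol Q_r=e_F+r$. Hence $\Lambda_G=\Lambda_F\oplus\Z a_0$, and each of $a_1,\dots,a_r$ adds volume exactly one.

Write $a_1=\lambda a_0-w$ with $\lambda\ge1$ and $w\in\Lambda_F$, so that $\deg w=\lambda-1$. Let $E$ run over the facets of $F$. By \eqref{beyond} and \eqref{mink},
\[
1=\sum_E\max\{0,\ell_E(w)\}\vol E\ge(\lambda-1)e_F .
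\]
So $\lambda=1$, exactly one $E$ has $\ell_E(w)>0$, and for this facet $\ell_E(w)=\vol E=1$. Thus the lattice points of degree one in $E$ form a basis $b_1,\dots,b_n$ of $\Lambda_F\cap\R E$. For $x\in A_F$, the point $x-\ell_E(x)w$ satisfies all facet inequalities of $F$ and lies in $E$, so it is one of the $b_l$. Therefore $F$ is a Lawrence prism with direction $w$ and heights $\eta_1,\dots,\eta_n$ of sum $e_F$. In particular $\gamma_F=0$.

Let $i\ge2$, and assume that $a_0,\dots,a_{i-1}$ form, in some order, a progression with difference $w$ and first term $b_0$. Then $Q_{i-1}$ is a Lawrence prism with the additional height $\eta_0=i-1$. Write $a_i=\sum_{l=0}^n\lambda_lb_l+\mu w$, where $\sum\lambda_l=1$ and $\lambda_0\ge1$.

Suppose that some $\lambda_l$ is negative, say $\lambda_1$. The side $\lambda_1=0$ contributes $-\lambda_1(\eta_0+\eta_2+\dots+\eta_n)$ to \eqref{beyond}. Hence $\lambda_1=-1$, $\eta_0=1$, $\eta_2=\dots=\eta_n=0$, and $a_i$ violates no other facet inequality. It follows that $\eta_1=e_F$, $\lambda_0\le2$, and $0\le\mu\le\lambda_0-e_F<0$, a contradiction. So $a_i=b_0+\mu w$, and \eqref{beyond} gives $\mu=-1$ or $\mu=\eta_0+1$. By induction, $A_G\setminus F$ is a progression.

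Finally, suppose that $F$ is also a Lawrence prism with direction $w'\ne\pm w$. Modulo $w'$, the lattice points of degree one in $F$ map onto a basis, and $w$ maps to a non-zero vector. A basis contains no three collinear points, so all $\eta_l\le1$, and at least three of them equal $1$. A non-zero vector is a difference of two basis elements in at most one way. So the three corresponding $b_l$ are congruent modulo $w'$. They are then collinear, which contradicts their linear independence.
\end{proof}

The main result of this section says that $\kappa$ can keep growing above a face only in a very rigid situation.

\begin{prop}\label{trichotomy}
Let $F$ be a face with $e_F\ge3$, and put $t=d_P-d_F$. At least one of the following holds.
\begin{enumerate}
\item There is a face $G\supsetneq F$ with $e_G\ge6$, $\gamma_G>0$ and $\kappa_G\le\kappa_F+1$. If $e_F\ge4$, then even $\kappa_G\le\kappa_F$.
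\item There is a face $G\supsetneq F$ with $\kappa_G\le\kappa_F$.
\item The cone $P/\R F$ is simplicial, with rays given by faces $F_1,\dots,F_t\supset F$, and $A\setminus F$ is the union of the sets $S_l=A_{F_l}\setminus F$. There is $w\in\Lambda_F$ such that every $S_l$ is a single point or a progression with difference $w$. If $\gamma_F>0$, every $S_l$ is a single point.
\end{enumerate}
\end{prop}

\begin{proof}
Bars denote images modulo $\R F$. Suppose first that some $\bar a$, $a\in A\setminus F$, is not on an extreme ray of $\bar P$, or that $\bar P$ is not simplicial. We claim that Lemma~\ref{product} applies to some $a_1,\dots,a_q$ for which
\[
d_G-d_F\ge\max\{2,\,2q-1\}.
\]
In the first case take $q=1$ and $a_1=a$. In the second case choose one point of $A$ for each extreme ray, and a minimal linear dependence among their images. As $\bar P$ is pointed, it has the form $\sum_{i\le q}\lambda_i\bar a_i=\sum_{i\le q'}\lambda'_i\bar a'_i$ with positive coefficients, $1\le q\le q'$ and $q+q'\ge3$. The face $G$ contains all the $a'_i$, so $d_G-d_F\ge q+q'-1$. This proves the claim.

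The claim gives $s\ge1$ and $d_G-d_F\le2s+1$. By \eqref{growth} we have $e_G\ge6$, $\gamma_G>0$ and
\[
\kappa_G-\kappa_F\le(2s+1)-(se_F-1)=2-s(e_F-2).
\]
Thus (i) holds.

Otherwise $\bar P$ is simplicial and $A\setminus F=\bigcup S_l$. If $\delta_{F_l}>\delta_F$ for some $l$, then (ii) holds with $G=F_l$. If not, Lemma~\ref{facet} gives (iii).
\end{proof}

\section{Local cohomology of seminormal toric face rings}\label{vanishing}

We begin with monoids, keeping the notation of Section~\ref{volumes}. Here $U_b$ is the set of faces $F$ with $b\in F\cap\Lambda_F$. The monoid $\N A$ is not assumed to be seminormal.

\begin{thm}\label{monoid}
If $H^i(\Cc(U_b))\ne0$, then $i-\deg b\le\delta_P$. That is, the seminormalization of $k[\N A]$ has regularity at most $\delta_P$.
\end{thm}

The following lemma comes from the classical bound for the top local cohomology of a domain, whose proof we recall.

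\begin{lem}\label{top}
If $G$ is a minimal element of $U_b$, then $\kappa_G\le\deg b$.
\end{lem}

\begin{proof}
The statement does not involve $k$, so let $T=\mathbb C[\N A_G]$. Put $n=d_G$ and $c_G=|A_G|-n$. If $c_G=0$, then $b$ lies in the interior of a free monoid of rank $n$, so $\deg b\ge n>\kappa_G$. Assume that $c_G\ge1$, hence $n\ge2$. By Theorem~\ref{formula} and the minimality of $G$, the module $H^n_\mm(T)$ is non-zero in degree $-\deg b$.

Let $T'$ be the quotient of $T$ by $n-1$ general linear forms. At each step, the long exact sequence shows that the largest degree of the top local cohomology rises by at least one. So $H^1_\mm(T')_j\ne0$ for some $j\ge n-1-\deg b$.

The ring $T'$ defines $e_G$ distinct points spanning $\mathbb P^{c_G}$; see \cite[Lecture 18]{Ha}. Their Hilbert function is $c_G+1$ in degree one and increases strictly until it reaches $e_G$. Thus $H^1_\mm(T')_j=0$ for $j\ge e_G-c_G=\delta_G$. We conclude that $n-\deg b\le\delta_G$.
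\end{proof}

\begin{proof}[Proof of Theorem~\ref{monoid}]
Put $j=\deg b$. For a set $J$ of minimal elements of $U_b$, let $G_J$ be the smallest face containing them all. There is a Mayer--Vietoris resolution
\[
\cdots\to\bigoplus_{|J|=2}\Cc([G_J,P])\to\bigoplus_{|J|=1}\Cc([G_J,P])\to\Cc(U_b)\to0 .
\]
It is exact because, for each face in $U_b$, it restricts to the augmented chain complex of a simplex. For $G\ne P$ the complex $\Cc([G,P])$ is exact, being the shifted augmented cochain complex of a polytope. For $G=P$ it is $k$ in degree $d_P$. Hence there are distinct minimal elements $G_1,\dots,G_r$ of $U_b$ that lie in no common proper face, with
\begin{equation}\label{taylor}
i=d_P-r+1 .
\end{equation}
If $r=1$, then $G_1=P$ and Lemma~\ref{top} finishes the proof.

Let $r\ge2$. Then $b\notin\N A$, since otherwise the smallest face containing $b$ would be the only minimal element of $U_b$. So $\N A_{G_1}$ is not normal. By \eqref{delta}, a homogeneous monoid ring of multiplicity at most two has codimension at most one. It is then a polynomial ring or is defined by $x^2-yz$ or $xy-zu$, and so it is normal. Therefore $e_F\ge3$ for all faces $F\supseteq G_1$. Moreover $\kappa_{G_1}\le j$ by Lemma~\ref{top}.

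\smallskip
\noindent\emph{Case 1:} some face $F\supseteq G_1$ has $e_F\ge4$, $\gamma_F>0$ and $\kappa_F\le j+1$. Choose $F$ maximal with these properties. As $e$ and $\gamma$ are non-decreasing, maximality excludes (i) and (ii) of Proposition~\ref{trichotomy}. So $A\setminus F$ is linearly independent modulo $\R F$.

Since $b\in F$, an expression of $b$ as an integral combination of $A_{G_l}$ uses only points of $F$. By minimality, $G_l\subseteq F$ for all $l$, and so $F=P$. Now \eqref{taylor} gives
\[
i-j\le d_P-1-j\le d_P-\kappa_P=\delta_P .
\]

\smallskip
\noindent\emph{Case 2:} there is no such face. Choose $F\supseteq G_1$ maximal with $\kappa_F\le j$. In Proposition~\ref{trichotomy}, (i) would put us in Case~1, and (ii) contradicts maximality. So (iii) holds.

Let $G$ be a minimal element of $U_b$, and write $b=\sum_{a\in A_G}u_aa$ with $u_a\in\Z$. Reducing modulo $\R F$ gives $\sum_{a\in S_l\cap G}u_a=0$ for every $l$. Hence $b\in\Lambda_{G\cap F}+\Z w$. If $G$ contains at most one point of each $S_l$, then even $b\in\Lambda_{G\cap F}$, and so $G\subseteq F$. If $G$ contains two points of $S_l$, then it contains the whole collinear set $S_l$. In that case $w$ and $b$ lie in $\Lambda_{G\cap F_l}$, and so $G\subseteq F_l$.

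Thus $G_1\subseteq F$, and each of $G_2,\dots,G_r$ lies in $F$ or in one of the $F_l$. These faces lie in no common proper face, so all $t$ rays of the simplicial cone $P/\R F$ must occur. Hence $r-1\ge t$, and \eqref{taylor} gives
\[
i-j\le d_P-t-j=d_F-j\le d_F-\kappa_F=\delta_F\le\delta_P .\qedhere
\]
\end{proof}

For $a\in-\overline M$ one has $H^i_\mm(k[M])_a\cong H^i_\mm(k[\sn M])_a$ by \cite[Proposition 4.4]{BLR}. This gives a statement without any seminormality assumption.

\begin{cor}\label{allmonoids}
Let $M$ be any homogeneous affine monoid, of multiplicity $e$ and codimension $c$. If $a\in-\overline M$ and $i+\deg a>e-c$, then $H^i_\mm(k[M])_a=0$.
\end{cor}

We pass to fans by attaching one maximal cone at a time, as one does for Stanley--Reisner rings \cite{Te}.

\begin{thm}\label{homog}
Let $(\Mc,A)$ be homogeneous. Then $\reg\sn R\le\max_l\delta_{C_l}+m-1$. If $\Sigma$ is connected in codimension one, then $\reg\sn R\le e-c$.
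\end{thm}

\begin{proof}
We use induction on $m$, the case $m=1$ being Theorem~\ref{monoid}. Let $Y$ be the subfan generated by $C_1,\dots,C_{m-1}$, let $C=C_m$, and let $Z$ be the fan of those faces of $C$ that belong to $Y$. Denote the toric face rings of the restrictions of $\sn{\Mc}$ by $T_Y$, $T_C$ and $T_Z$. The exact sequence $0\to\sn R\to T_Y\oplus T_C\to T_Z\to0$ gives
\begin{equation}\label{mv}
\reg\sn R\le\max\{\reg T_Y,\ \delta_C,\ \reg T_Z+1\}.
\end{equation}

If two points of $C$ lie in a cone $D\in Y$, then they lie in $D\cap C\in Z$. Hence $T_Z$ is a subring of $T_Y$, and the projection $T_Y\to T_Z$ is a retraction. Both maps are compatible with the corresponding maps between the polynomial rings on the points of $A$ in $Z$ and in $Y$. By functoriality, each $\Tor_i(T_Z,k)$ is a graded direct summand of $\Tor_i(T_Y,k)$, where $\Tor$ is taken over these polynomial rings; cf.\ \cite{OHH}. So $\reg T_Z\le\reg T_Y$, and the first bound follows.

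Now let the cones be ordered as in the definition of connectedness in codimension one, and let $n$ be their dimension. Write $\delta_Y$ for the value of $e-c$ on $Y$, and $n_Z$ for the number of points of $A$ in $Z$. As $Z$ contains a facet of $C$, we have $n_Z\ge n-1$. Counting points gives
\[
e-c=\delta_Y+\delta_C+n_Z-n .
\]
Since $\delta_C\ge1$, and $\delta_Y\ge1$ by induction, it follows that $e-c\ge\max\{\delta_Y,\delta_C\}\ge1$. If $n_Z\ge n$, then $e-c\ge\delta_Y+1\ge\reg T_Z+1$. If $n_Z=n-1$, then $T_Z$ is a polynomial ring and $\reg T_Z+1=1$. In both cases \eqref{mv} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The last assertion is contained in Theorem~\ref{homog}. For the others we homogenize. Let $C^h=\R_+(P_C\times\{1\})\subset\R^{d+1}$. As $P_C\cap P_D=P_{C\cap D}$ is a face of both polytopes, the cones $C^h$ and their faces form a fan. It supports a homogeneous monoidal complex $\Mc^h$ generated by $(A\cup\{0\})\times\{1\}$. The numbers $m$, $\delta_{C_l}$, $e$ and $c$ are unchanged, and connectedness in codimension one is preserved.

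Put $b=-a$ and $j=\lfloor\|b\|\rfloor+1$. As $j>\|b\|$, every cone of the new fan that contains $(b,j)$ also contains $(0,1)$. It is therefore of the form $C^h$, and its lattice is $\Z M_C\oplus\Z$. Thus $U_{(b,j)}=\{C^h:C\in U_b\}$, and by Theorem~\ref{formula}
\[
H^{i+1}(\Cc(U_{(b,j)}))\cong H^i(\Cc(U_b))\ne0 .
\]
Hence $\|b\|\ge j-1\ge i-\reg k[\sn{\Mc^h}]$, and Theorem~\ref{homog} applies.
\end{proof}

\begin{ex}
(i) Start with the boundary of a simplex on $r+1$ vertices. Attach $c-1$ further facets, each along a face of codimension one and with a new vertex. The Stanley--Reisner ring has multiplicity $r+c$, codimension $c$, and $H^r_\mm(R)_0\ne0$. So Theorem~\ref{main}(ii) is sharp for all $e>c\ge1$.

(ii) Let $b_0,\dots,b_t,w$ be a lattice basis, $t\ge2$, and let
\[
A=\{b_0,\ b_0+2w\}\cup\{b_l,\ b_l+w:1\le l\le t\}.
\]
The only points of the normalization that are missing from $\N A$ lie in the face $F$ spanned by $b_0$ and $b_0+2w$, and outside $\Lambda_F$. Hence $\N A$ is seminormal. Here $e=t+2$ and $c=t$. For $b=b_0+w$, the set $U_b$ consists of the faces strictly containing $F$, so $H^3_\mm(R)_{-b}\cong k$. Thus the bound is attained by a monoid ring of dimension $t+2$ that is neither simplicial nor Cohen--Macaulay.
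\end{ex}

\section{The converse of the vanishing theorem}\label{converse}

\begin{defn}
A \emph{crossing} of $\Sigma$ is a triple $(C,D,D')$ of cones with $C\subseteq D\cap D'$ for which some $v\notin\R C$ satisfies $v\in D+\R C$ and $-v\in D'+\R C$. It is \emph{short} if $\dim D'=\dim C+1$.
\end{defn}

\begin{thm}\label{crossing}
Condition \eqref{W} implies seminormality for all monoidal complexes on $\Sigma$ if and only if $\Sigma$ has no crossing. Condition \eqref{V} does so if and only if $\Sigma$ has no short crossing.
\end{thm}

We first locate cohomology that detects the failure of seminormality. Moving far along a family of holes is the method Katth\"an \cite{Ka} used for monoids.

\begin{lem}\label{holes}
If $\Mc$ is not seminormal, then there are cones $C\subset D$, a point $u\in D\setminus\R C$ and a point $x\in M_C\cap\relint C$ such that
\[
H^{\dim C+1}_\mm(R)_{u-nx}\ne0\qquad\text{for all }n\gg0 .
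\]
\end{lem}

\begin{proof}
Let $W=\sn R/R\ne0$. The graded primes of $R$ are the ideals $\pp_C=(X^y:y\notin C)$ \cite[Lemma 2.1]{IR}. Choose a minimal prime $\pp_C$ of $W$. It is the annihilator of the class of a monomial $X^u$, and $W_E=0$ for all cones $E\supsetneq C$. Pick $x\in M_C\cap\relint C$. As $X^xX^u\ne0$, some cone $D\supseteq C$ contains $u$. If $u\in\R C$, then $u\in\sn{M_C}\subseteq\Z M_C$, so a monomial of $M_C$ would annihilate the class of $X^u$. Hence $u\notin\R C$.

Put $a=u-nx$. The non-zero element $X^u/X^{nx}\in(W_C)_a$ is a cocycle in the \v Cech complex. Let $E$ be a facet of $C$. Suppose that a fraction $X^z/X^y\in(W_E)_a$, with $y\in M_E$, has non-zero image in $W_C$. Then $z$ lies in a cone $D'\supseteq C$. Choose a linear form $\ell\ge0$ on $D'$ that vanishes on $E$ but not at $x$. We get $0\le\ell(z)=\ell(u)-n\ell(x)$. There are finitely many pairs $(E,D')$, so this is impossible for $n\gg0$. Thus the cocycle is not a coboundary, and $H^{\dim C}_\mm(W)_a\ne0$.

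For $n\gg0$, any cone containing $-a=n(x-u/n)$ contains $x$, and hence $C$. It contains $C$ strictly, as $u\notin\R C$. So \eqref{V}, applied to $\sn R$, gives $H^{\dim C}_\mm(\sn R)_a=0$. Therefore $H^{\dim C}_\mm(W)_a$ embeds into $H^{\dim C+1}_\mm(R)_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crossing}]
Suppose that $\Mc$ is not seminormal but satisfies \eqref{W}. In the notation of Lemma~\ref{holes}, for $n\gg0$ the point $nx-u$ lies in a cone $D'$, and we saw that $D'\supsetneq C$. So $(C,D,D')$ is a crossing. If \eqref{V} holds, we may take $\dim D'\le\dim C+1$, and the crossing is short.

Conversely, let $(C,D,D')$ be a crossing. Bars denote images modulo $\R C$. By rationality we may take for $v$ a lattice point $u$ such that $\bar u$ is primitive. Adding a lattice point of $C$, we may assume that $u\in D$. Choose a decomposition $\Z^d=\Z u\oplus L$ with $L\supseteq\Z^d\cap\R C$. Describe $D$ and $D'$ by finitely many integral inequalities $\ell\ge0$. For an integer $n$ larger than all $|\ell(u)|$, put
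\[
\Lambda=\Z u\oplus nL,\qquad N_E=E\cap\Lambda,\qquad H=u+N_C,\qquad M_E=N_E\setminus H .
\]
The set $\bar D\cap(\bar u-\bar D)$ is bounded. We take $n$ so large that it meets $\bar\Lambda$ only in $0$ and $\bar u$.

We claim that if $x,y\in N_E$ and $x+y\in H$, then one of $x,y$ lies in $H$ and the other in $N_C$. Indeed, $x+y$ lies in the face $E\cap D$ of $E$, so $x,y\in D$. By the choice of $n$ we may assume that $\bar x=\bar u$ and $\bar y=0$. Then $y\in N_C$, and $x=u+x'$ with $x'\in nL\cap\R C$. For each inequality $\ell$ of $D$, the number $\ell(x')$ is divisible by $n$ and is at least $-\ell(u)>-n$, so it is non-negative. Hence $x'\in D\cap\R C=C$, which proves the claim.

By the claim, $M_E$ is a monoid containing $2N_E$ and $3N_E$. It is therefore finitely generated, with $\overline{M_E}=N_E$. So the $M_E$ form a monoidal complex $\Mc$ on $\Sigma$. It is not seminormal, as $2u,3u\in M_D$ but $u\notin M_D$. Let $T$ be the toric face ring of the normal monoids $N_E$. The claim also gives an exact sequence of graded $R$-modules
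\[
0\to R\to T\to k[N_C](-u)\to0 .
\]

Suppose that $H^i_\mm(R)_a\ne0$. If $H^i_\mm(T)_a\ne0$, then $(i,a)$ satisfies \eqref{V}, because $T$ is seminormal. Otherwise $H^{i-1}_\mm(k[N_C])_{a-u}\ne0$. As $N_C$ is normal, this means that $i=\dim C+1$ and $-a=x-u$ with $x\in N_C\cap\relint C$.

Let $\ell$ be an inequality of $D'$. If $\ell$ vanishes on $C$, then $\ell(x-u)=\ell(-u)\ge0$. If not, then $\ell(x)$ is a positive multiple of $n$, and so $\ell(x-u)>0$. Hence $-a\in D'\cap\Lambda=\overline{M_{D'}}$. Thus $\Mc$ satisfies \eqref{W}, and it satisfies \eqref{V} if the crossing is short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{question}]
Given a crossing, take $x\in\relint C$ and a small $\varepsilon>0$. The segment $[x-\varepsilon v,x+\varepsilon v]$ lies in $D\cup D'$. It lies in no single cone, because such a cone would have $C$ as a face, and this would force $v\in\R C$.

Conversely, suppose that a segment with direction $v$ lies in $\bigcup C$ but in no single cone. Its interior is connected and meets at least two of the sets $\relint C$. So it meets one of them in a set that is not open in the segment, which means that $v\notin\R C$. Let $x$ be the point of intersection. For small $\varepsilon$ the points $x\pm\varepsilon v$ lie in cones $D,D'$ that contain $x$, and $(C,D,D')$ is a crossing. Now apply Theorem~\ref{crossing}.
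\end{proof}

\begin{ex}
Subfans of the face fan of a pointed cone have no crossing. So Nguyen's question has a positive answer for them, which extends \cite[Theorem 4.7]{BLR}. It has a negative answer for every complete fan, and for every proper subdivision of a cone.

For a small example, take the two maximal monoids generated by $(2,0)$, $(3,0)$, $(0,1)$ and by $(0,1)$, $(-1,1)$. Then $R=k[x_1,x_2,y,z]/(x_1^3-x_2^2,x_1z,x_2z)$ is not seminormal, and $\sn R/R\cong k[y]$ is generated in degree $(1,0)$. This quotient contributes only to $H^2_\mm(R)$, in the degrees $-(-1,j)$ with $j\ge1$. So $R$ satisfies \eqref{V}.
\end{ex}

\section{Regularity of $F$-pure rings in positive characteristic}\label{frobenius}

Let $k$ be algebraically closed of characteristic $p>0$, let $S$ be a standard graded polynomial ring over $k$, and let $R=S/I$. We use two theorems.

A.~K.~Singh and U.~Walther \cite[Theorem 1.3]{SW} showed that the maps $\Ext^i_S(R,S)\to H^i_I(S)$ are injective if $R$ is $F$-pure. M.~Hochster and C.~Huneke \cite[Theorem 5.15]{HH} showed that the variables of a polynomial ring $T$ over $k$ form a regular sequence on $T^{+\mathrm{gr}}$. Here $T^{+\mathrm{gr}}$ is the $\N$-graded part of the absolute integral closure of $T$. In particular it is a free $T$-module.

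Injectivity of this kind has been used to bound the regularity in terms of the defining equations \cite{DN,DDM}. To bound it by the multiplicity, we split $R$ into linear pieces over a free extension. Then we imitate the case of products of linear ideals \cite{CoH}.

\begin{lem}\label{split}
Let $I$ be a radical ideal, and let $g$ be the sum of the multiplicities of its minimal primes. There are a non-zero $\N$-graded $S$-algebra $B$, free over $S$, and ideals $L_1,\dots,L_g\subseteq B$, each generated by finitely many elements of degree one, such that
\[
L_1\cdots L_g\subseteq IB\subseteq L_1\cap\dots\cap L_g .
\]
\end{lem}

\begin{proof}
Let $\pp$ be a minimal prime of $I$, of multiplicity $e$. In general coordinates $S=T[y_1,\dots,y_c]$, where $T\to S/\pp$ is finite, injective, and generically separable of degree $e$. There are $e$ graded $T$-embeddings $\varphi_l\colon S/\pp\to T'=T^{+\mathrm{gr}}$. Since $T'$ is flat over $T$, the ring $S/\pp\otimes_TT'$ is torsion-free over $T$. By separability, the $\varphi_l$ therefore embed it into $(T')^e$. In the free $S$-algebra $B_\pp=T'[y_1,\dots,y_c]$ this says that
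\[
\pp B_\pp=\bigcap_{l=1}^e\bigl(y_1-\varphi_l(y_1),\dots,y_c-\varphi_l(y_c)\bigr).
\]
Let $B$ be the tensor product over $S$ of the algebras $B_\pp$, and extend all these ideals to $B$. The claim follows from $\prod\pp\subseteq I\subseteq\pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fpure}]
The ring $R$ is reduced, and we may assume that $I\ne0$. Choose $B$ and the $L_l$ as in Lemma~\ref{split}. Let $K_l$ be the Koszul complex on the generators of $L_l$, with its zeroth term removed and the other terms shifted down by one. It has an augmentation $K_l\to B$ with image $L_l$. Put $E=K_1\otimes_B\dots\otimes_BK_g$. Then $E_i$ is a finite direct sum of copies of $B(-i-g)$. By the first inclusion of the lemma, the augmentations define a map $\epsilon\colon E\to IB$. The complex $E$ need not be acyclic. But by the second inclusion, $\epsilon$ is a quasi-isomorphism over $V=\Spec B\setminus V(IB)$.

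Hence restriction to $V$ factors as
\[
\Ext^i_B(IB,B)\longrightarrow H^i(\Hom_B(E,B))\longrightarrow H^i(V,\mathcal O_V).
\]
By flatness, the composite is obtained by tensoring with $B$ from the map
\[
\Ext^i_S(I,S)\longrightarrow H^i(\Spec S\setminus V(I),\mathcal O).
\]
This map is injective. For $i=0$ that is clear, and for $i\ge1$ it is the theorem of Singh and Walther. So $\Ext^i_S(I,S)$ embeds, preserving degrees, into $H^i(\Hom_B(E,B))$. As $B$ is $\N$-graded, the latter vanishes in degrees below $-i-g$. By local duality $\reg I\le g$, that is, $\reg R\le g-1$.
\end{proof}

The proof uses only that $R$ is reduced and that the maps $\Ext^i_S(R,S)\to H^i_I(S)$ are injective. So the theorem also holds for the reduced cohomologically full rings of \cite{DDM} over $k$. The bound is attained by every $F$-pure hypersurface.

\end{document}
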